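\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multiparameter CAR flows]{Type, Gauge Group and Factorisation of Multiparameter CAR Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an arbitrary pure isometric representation of a pointed, spanning, closed convex cone in $\bbr^d$. We prove that the CAR flow of $V$ is type I if and only if $V$ is a direct sum of pullbacks of the shift semigroup on $L^2[0,\infty)$. Namitha and Sundar proved this when the range projections of $V$ commute, and the general case answers their question about flows of index one. We also find the units, the index and the gauge group of every CAR flow. We show that a CAR flow is cocycle conjugate to a CCR flow exactly when the range projections are totally ordered, that every other CAR flow is prime, and that finite tensor products of CCR and CAR flows factorise uniquely.
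\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} {Primary 46L55; Secondary 47D03.}

\section{Introduction}

Semigroups of unital normal $^*$-endomorphisms of $B(\clh)$, or $E_0$-semigroups, model irreversible quantum dynamics. Their study over the half line was begun by Powers (\cite{Powers}) and developed by Arveson (\cite{Arveson}), who showed that such a semigroup is determined up to cocycle conjugacy by its product system. The best understood one parameter product systems are those of type I. They are classified by their index, and each of them can be realised both on a symmetric and on an antisymmetric Fock space (\cite{Arveson}, \cite{PR}).

Product systems remain a complete invariant when the half line is replaced by a cone in $\bbr^d$ (\cite{MuS}), and we use their language throughout. The two Fock space constructions, however, now behave quite differently from their one parameter versions.
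\begin{enumerate}
\item There is a continuum of prime CCR flows of each index (\cite{SS2}).
\item A CAR flow need not be cocycle conjugate to a CCR flow (\cite{Srinivasan}, \cite{Arjunan}).
\item The gauge group of a CAR flow need not be transitive on normalised units (\cite{NS}).
\end{enumerate}
For CCR flows, the units, the gauge group and the tensor factorisations are known in general (\cite{ASS}, \cite{Sundar}). The purpose of this paper is to reach the same generality for CAR flows.

Let $P\subset\bbr^d$ be a closed convex cone with $P\cap-P=\{0\}$ and $P-P=\bbr^d$. An isometric representation of $P$ is a strongly continuous semigroup $V=\{V_x\}_{x\in P}$ of isometries on a separable Hilbert space $\clh$. It is pure if $\bigcap_xV_x\clh=\{0\}$. Unless we say otherwise, $\clh\neq\{0\}$. Put $K_x:=\Ker(V_x^*)$. The product systems $F^V$ and $E^V$ of the CCR flow and of the CAR flow of $V$ have as fibres the symmetric and antisymmetric Fock spaces
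\[
F^V(x):=\Gamma_s(K_x),\qquad E^V(x):=\Gamma_a(K_x).
\]
For $v$ in the fibre at $x$, their products are, respectively,
\begin{equation}\label{product}
v\cdot w:=\Gamma(V_x)w\vee v,\qquad v\cdot w:=\Gamma(V_x)w\wedge v,
\end{equation}
where $\Gamma$ denotes second quantisation. Both systems depend only on the pure part of $V$, so purity is no restriction.

Let $S(P^*)$ be the set of unit vectors $\lambda\in\bbr^d$ such that $\lambda(x):=\ip{\lambda}{x}$ is non-negative on $P$. Let $\{S_t\}_{t\geq0}$ be the shift semigroup on $L^2[0,\infty)$, and let $S^\lambda_x:=S_{\lambda(x)}$ be its pullback by $\lambda\in S(P^*)$. The representations $S^\lambda$ are irreducible. They are pairwise inequivalent, as the inclusions among the ranges of the $S^\lambda_x$ determine $\lambda$. Hence every pure $V$ has a canonical decomposition
\begin{equation}\label{decomposition}
V=V^{\mathrm I}\oplus V^{\mathrm{II}},\qquad V^{\mathrm I}=\bigoplus_{\lambda\in S(P^*)}S^\lambda\otimes1_{\clm_\lambda},
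\end{equation}
in which $V^{\mathrm{II}}$ has no direct summand equivalent to any $S^\lambda$. At most countably many of the multiplicity spaces $\clm_\lambda$ are non-zero, and either summand may vanish.

The closest earlier work is that of Namitha and Sundar (\cite{NS}). They proved that $E^V$ determines $V$ and that $E^V$ is type I if $V=V^{\mathrm I}$. They proved the converse of the last statement under the hypothesis that the projections $V_xV_x^*$ commute with each other. Our main result removes this hypothesis. In its statement, $\Exp_x$ is the exponential map along the ray through $x$, which is recalled in Section 2.

\begin{theorem}\label{main}
Let $V$ be a pure isometric representation of $P$.
\begin{enumerate}
\item The units of $E^V$ are exactly the sections
\[
u_x=e^{\mu(x)}\Exp_x(1_{[0,\lambda(x)]}\otimes m),
\]
where $\lambda\in S(P^*)$, $m\in\clm_\lambda$, and $\mu:\bbr^d\to\bbc$ is real linear.
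\item The smallest subsystem of $E^V$ containing all the units is $E^{V^{\mathrm I}}$.
\item $E^V$ is type I if and only if $V$ is a direct sum of representations of the form $S^\lambda$.
\end{enumerate}
\end{theorem}

The paper \cite{NS} ends by asking whether $E^V$ can be type I of index one without $V$ being equivalent to some $S^\lambda$. By Thm. \ref{main} and the index formula in Thm. \ref{gauge}, the answer is no.

Let us indicate the idea of the proof. The argument in \cite{NS} realises the relevant part of $V$ as a semigroup of translations on a measure space, which needs commuting range projections. From \cite{NS} and \cite{Arjunan} we keep the idea of examining the $2$-particle vectors of a unit, but we use no such model. The $1$-particle vectors $\xi_x$ of a unit map each increasing path in $P$ to a curve with orthogonal increments. The $2$-particle vector at the endpoint encodes the Volterra operator of this curve. As the constant function is cyclic for the Volterra operator, the whole curve can be recovered from these data at the endpoint. So all increasing paths with a given endpoint give the same curve, and $\xi_x$ depends only on the number $\|\xi_x\|^2$. The argument also applies to some non-commutative semigroups (Remark \ref{monoids}).

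Our other results depend on a dichotomy. We call $V$ \textbf{nested} if the subspaces $\{K_x\}_{x\in P}$ are totally ordered by inclusion.

\begin{theorem}\label{nested}
For a pure isometric representation $V$ of $P$, the following are equivalent.
\begin{enumerate}
\item $V$ is nested.
\item $V$ is equivalent to $\{S_{\lambda(x)}\otimes\pi_x\}_{x\in P}$ for some $\lambda\in S(P^*)$ and some strongly continuous unitary representation $\pi$ of $\bbr^d$.
\item $E^V$ is isomorphic to $F^V$.
\item $E^V$ is isomorphic to the product system of some CCR flow.
\item For every $x\in P$, the decomposable vectors are total in $E^V(x)$.
\end{enumerate}
\end{theorem}

Srinivasan (\cite{Srinivasan}) showed that (3) fails for a class of representations that he called proper. Arjunan (\cite{Arjunan}) treated the translations on $L^2(A)$, where $A\subset\bbr^d$ is closed and $A+P\subset A$. He showed that their CAR flow is decomposable if and only if $A$ is a half space.

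The next result was obtained in \cite[Thm. 1.3]{NS} when $V=V^{\mathrm I}$. Let $M:=\{V_x,V_x^*:x\in P\}'$, and let $\mathcal U(M)$ be its unitary group.

\begin{theorem}\label{gauge}
Let $V$ be a pure isometric representation of $P$. Then
\[
\Ind(E^V)=\sum_{\lambda\in S(P^*)}\dim\clm_\lambda.
\]
\begin{enumerate}
\item If $V$ is nested, the gauge group of $E^V$ is isomorphic to that of $F^V$, and it is transitive on normalised units.
\item If $V$ is not nested, the gauge group is $\bbr^d\times\mathcal U(M)$, where $(\mu,U)$ acts on $E^V(x)$ as $e^{i\ip{\mu}{x}}\Gamma(U)$. It is transitive on normalised units if and only if $\Ind(E^V)=0$.
\end{enumerate}
\end{theorem}

A product system is \textbf{prime} if, whenever it is isomorphic to $G_1\otimes G_2$, one of the two factors has one dimensional fibres. Sundar (\cite{Sundar}) proved that $F^V$ is prime if and only if $V$ is irreducible. The answer for CAR flows is very different.

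\begin{theorem}\label{factorisation}
Let all representations below be pure.
\begin{enumerate}
\item $E^V$ fails to be prime if and only if $V$ is nested and reducible.
\item Let $V^{(0)}$ and $W^{(0)}$ be arbitrary, possibly zero. Suppose that none of $V^{(1)},\dots,V^{(n)}$, $W^{(1)},\dots,W^{(m)}$ is nested. Then
\[
F^{V^{(0)}}\otimes E^{V^{(1)}}\otimes\cdots\otimes E^{V^{(n)}}\cong F^{W^{(0)}}\otimes E^{W^{(1)}}\otimes\cdots\otimes E^{W^{(m)}}
\]
if and only if $m=n$, $V^{(0)}\cong W^{(0)}$ and, after a reordering, $V^{(i)}\cong W^{(i)}$ for $i\geq1$.
\end{enumerate}
\end{theorem}

Nested CAR factors can be absorbed into the CCR factor, so (2) classifies all finite tensor products of CCR and CAR flows. It contains the injectivity of $V\mapsto F^V$ (\cite{Sundar}) and of $V\mapsto E^V$ (\cite{NS}). One might hope that these tensor products account for all type I product systems, as they do over the half line. Prop. \ref{twisted} shows that this is false whenever $d\geq2$.

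The paper is arranged as follows. Section 2 contains the definitions and the facts about the exponential map that we need. Thm. \ref{main} is proved in Section 3, Thm. \ref{nested} in Section 4 and Thm. \ref{gauge} in Section 5. Section 6 deals with tensor products.

\section{The exponential map and one particle vectors}

The material of this section is essentially known, and we put it in the form in which it will be used. Inner products are linear in the first variable. We write $x\leq y$ if $y-x\in P$.

A \emph{product system} is a measurable field $G=\{G(x)\}_{x\in P}$ of non-zero separable Hilbert spaces with a measurable associative product that induces unitaries $G(x)\otimes G(y)\to G(x+y)$. A \emph{unit} is a measurable, nowhere vanishing section $u$ with $u_xu_y=u_{x+y}$. It is \emph{normalised} if $\|u_x\|=1$ for all $x$. A \emph{subsystem} is a family of non-zero closed subspaces $G'(x)\subset G(x)$ such that $G'(x)G'(y)$ spans a dense subspace of $G'(x+y)$. We say that $G$ is \emph{type I} if it has a unit and no proper subsystem contains all its units. A family of bounded maps $\Psi_x:G(x)\to G'(x)$ between two product systems is \emph{multiplicative} if $\Psi_{x+y}(vw)=\Psi_x(v)\Psi_y(w)$. An \emph{isomorphism} is a measurable multiplicative family of unitaries, and the \emph{gauge group} is the group of automorphisms.

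\begin{definition}
Let $x\leq c$ in $P$, let $b\in G(c)$, and let $u$ be a unit.
\begin{enumerate}
\item We say that $b$ \emph{factors at $x$} if $b=vw$ with $v\in G(x)$ and $w\in G(c-x)$. A non-zero vector that factors at every $x\leq c$ is \emph{decomposable}.
\item We say that $b$ \emph{splits at $x$ relative to $u$} if $b\in G(x)u_{c-x}+u_xG(c-x)$.
\item Either property holds \emph{along the segment} if it holds at $tc$ for all $t\in[0,1]$.
\item The unit $u$ is \emph{regular} if, for every $c$, each vector of $G(c)$ that splits along the segment relative to $u$ splits at every $x\leq c$.
\end{enumerate}
\end{definition}

Regularity is preserved by isomorphisms and by rescaling the unit.

Let $V$ be pure, and put $Q_x:=V_xV_x^*$ and $Q_x^\perp:=1-Q_x$. We have $K_{x+y}=K_x\oplus V_xK_y$, and $\bigcup_xK_x$ is dense in $\clh$. The products $\wedge$ and $\vee$ are normalised so that
\[
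g\wedge f=\tfrac1{\sqrt2}(g\otimes f-f\otimes g),\qquad g\vee f=\tfrac1{\sqrt2}(g\otimes f+f\otimes g).
\]
The exponential vectors are $e(\xi)=\sum_n\xi^{\otimes n}/\sqrt{n!}$, and $\Omega=\{\Omega_x\}$ denotes the vacuum unit.

Fix $c\in P$. By Cooper's theorem (\cite{Cooper}), $\{V_{tc}\}_{t\geq0}$ is the direct sum of a unitary semigroup and the shift on $L^2([0,\infty),\clk)$, for some Hilbert space $\clk$ which may be zero. Thus $K_{tc}=L^2([0,t],\clk)$. We refer to this as the \emph{coordinates along $c$}. Restrict an $n$-particle vector to the simplex $t>t_1>\dots>t_n>0$ and multiply it by $\sqrt{n!}$. This identifies the $n$-particle spaces of both $F^V(tc)$ and $E^V(tc)$ with the $\clk^{\otimes n}$-valued $L^2$ space of the simplex. In both systems, the product of an $m$-particle vector $v$ at $sc$ and an $n$-particle vector $w$ at $tc$ becomes
\begin{equation}\label{concatenation}
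w(t_1-s,\dots,t_n-s)\otimes v(t_{n+1},\dots,t_{n+m})
\end{equation}
on the set $t_n>s>t_{n+1}$, and zero elsewhere.

Call $g_n\wedge\dots\wedge g_1\in E^V(c)$ an \emph{ordered wedge} if there are $0=s_0<\dots<s_n=1$ with $g_j\in K_{s_jc}\ominus K_{s_{j-1}c}$. Such a vector is the product of the $1$-particle vectors $V_{s_{j-1}c}^*g_j$. The simplex is a countable union of boxes whose sides are disjoint intervals. We therefore obtain the following form of the Powers--Robinson isomorphism (\cite{PR}; see also \cite[Lemma 3.1]{NS}).

\begin{lemma}\label{theta}
The vacuum and the ordered wedges are total in $E^V(c)$. There is a unique unitary $\Theta_c:F^V(c)\to E^V(c)$ that fixes the vacuum and sends $g_n\vee\dots\vee g_1$ to $g_n\wedge\dots\wedge g_1$ for every ordered wedge. The family $\{\Theta_{tc}\}_{t\geq0}$ is multiplicative. In the coordinates along $c$, $\Theta_c$ acts on $2$-particle vectors as multiplication by $\sgn(t_1-t_2)$.
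\end{lemma}

For $\xi\in K_c$, set $\Exp_c(\xi):=\Theta_ce(\xi)$. This is the exponential map of \cite{MaS} and \cite{Arjunan}. Its $1$-particle vector is $\xi$, and it is unchanged if $V$ is restricted to a reducing subspace containing $\xi$. For $0\leq t\leq1$,
\begin{equation}\label{expfactor}
\Exp_c(\xi)=\Exp_{tc}(Q_{tc}^\perp\xi)\cdot\Exp_{(1-t)c}(V_{tc}^*\xi).
\end{equation}
By \cite[Prop. 2.2]{Sundar}, the decomposable vectors of a one parameter CCR flow are the non-zero multiples of exponential vectors. Applying $\Theta$, we get the next lemma.

\begin{lemma}\label{decomposable}
A vector of $F^V(c)$, respectively $E^V(c)$, that factors along the segment is a multiple of $e(\xi)$, respectively $\Exp_c(\xi)$, for some $\xi\in K_c$.
\end{lemma}

In particular, if $u$ is a unit of $E^V$ or $F^V$, then $x\mapsto\ip{u_x}{\Omega_x}$ is measurable, multiplicative and nowhere zero. So it equals $e^{\mu(x)}$ for a real linear $\mu:\bbr^d\to\bbc$. We call $u$ \emph{exponential} if $\mu=0$. In that case $u_x$ equals $\Exp_x(\xi_x)$, respectively $e(\xi_x)$, and a comparison of $1$-particle vectors gives
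\begin{equation}\label{cocycle}
\xi_x\in K_x,\qquad \xi_{x+y}=\xi_x+V_x\xi_y.
\end{equation}

By a \emph{Fock system} we mean a tensor product
\begin{equation}\label{fock}
G=F^{V^{(0)}}\otimes E^{V^{(1)}}\otimes\cdots\otimes E^{V^{(n)}},
\end{equation}
where $n\geq0$, the $V^{(i)}$ are pure, and $V^{(0)}$ may be zero. Its \emph{one particle representation} is $V:=\bigoplus_iV^{(i)}$. We identify $K_x$ with the subspace of $G(x)$ of total particle number one. For $x\leq c$, $f\in K_x$ and $g\in K_c\ominus K_x$, we write
\[
[f,g]_x:=f\cdot V_x^*g\in G(c).
\]
This is $g\vee f$ in $F^V$ and $g\wedge f$ in $E^V$. The following two lemmas adapt arguments of Srinivasan (\cite[Sections 3 and 4]{Srinivasan}).

\begin{lemma}\label{splitting}
In a Fock system, $b\in G(c)$ splits along the segment relative to $\Omega$ if and only if $b\in\bbc\Omega_c\oplus K_c$. Moreover, $\Omega$ is regular.
\end{lemma}
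\begin{proof}
In the coordinates along $c$, the part of $b$ with total particle number $r$ is a finite family of functions of $r$ variables. If $b$ splits at $tc$, these functions vanish wherever $t$ separates two of the variables. Letting $t$ run through the rationals, we see that they vanish almost everywhere when $r\geq2$. Conversely, $f=Q_x^\perp f\cdot\Omega_{c-x}+\Omega_x\cdot V_x^*f$ for $f\in K_c$ and every $x\leq c$.
\end{proof}

\begin{lemma}\label{morphism}
Let $G$ and $G'$ be Fock systems with one particle representations $V$ and $V'$. Let $\Psi_x:G(x)\to G'(x)$ be a multiplicative family of contractions with $\Psi_x\Omega_x=\Omega_x$. Then there is a contraction $T$ such that
\[
\Psi_x|_{K_x}=T|_{K_x},\qquad TV_x=V'_xT,\qquad TV_x^*=V_x'^*T\qquad(x\in P).
\]
If the $\Psi_x$ are unitaries, so is $T$. If $G=E^V$ and $G'=E^{V'}$, then $\Psi_x=\Gamma(T)|_{E^V(x)}$.
\end{lemma}
\begin{proof}
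As $\Psi_x$ is a contraction, $\Psi_x^*\Omega_x=\Omega_x$. Hence $\Psi_xK_x\subset K_x'$ by Lemma \ref{splitting}. Since $\Psi_{x+y}(f\cdot\Omega_y)=\Psi_xf\cdot\Omega_y$, these restrictions define a single contraction $T$. The equation $\Psi_{x+y}(\Omega_x\cdot g)=\Omega_x\cdot\Psi_yg$ gives $TV_x=V_x'T$. Together with $TK_x\subset K'_x$, this gives $TV_x^*=V_x'^*T$. In the unitary case, apply the same argument to $\Psi^{-1}$. For the last assertion, note that $\Psi$ and $\Gamma(T)$ are multiplicative and agree on $1$-particle vectors, so they agree on ordered wedges.
\end{proof}

\section{Units and type I CAR flows}

In this section, we prove Thm. \ref{main}. For $r\geq0$, let $\chi_r\in L^2[0,r]\otimes L^2[0,r]$ be the indicator function of the triangle $\{(s,t):r>s>t>0\}$.

\begin{lemma}\label{volterra}
Let $J,J':L^2[0,r]\to\clh$ be isometries. If $J1=J'1$ and $(J\otimes J)\chi_r=(J'\otimes J')\chi_r$, then $J=J'$.
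\end{lemma}
\begin{proof}
For $h\in\clh$, define $C_h:\clh\otimes\clh\to\clh$ by $C_h(f\otimes g)=\ip{g}{h}f$. Let $(A\varphi)(s):=\int_0^s\varphi(t)\,dt$. As $J$ is an isometry,
\[
C_{J\varphi}(J\otimes J)\chi_r=JA\varphi
\]
for real valued $\varphi$, and the same holds for $J'$. So $J\varphi=J'\varphi$ implies $JA\varphi=J'A\varphi$. Starting from $\varphi=1$, we find that $J$ and $J'$ agree on all polynomials.
\end{proof}

\begin{prop}\label{key}
Let $u_x=\Exp_x(\xi_x)$ be an exponential unit of $E^V$. Then there exist $\lambda\in S(P^*)$ and $m\in\clm_\lambda$ such that $\xi_x=1_{[0,\lambda(x)]}\otimes m$ for all $x\in P$.
\end{prop}
\begin{proof}
Put $\ell(x):=\|\xi_x\|^2$. By Eq. \ref{cocycle}, $\ell$ is additive. It is non-negative on $P$, which has interior points, so it is the restriction of a linear functional. We may assume that $\ell\neq0$, and we write $\ell=\rho^2\lambda$ with $\rho>0$ and $\lambda\in S(P^*)$.

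Let $u_x^{(2)}$ be the $2$-particle vector of $u_x$, and define
\[
B_x:=\tfrac12\,\xi_x\otimes\xi_x+\tfrac1{\sqrt2}\,u_x^{(2)}\in K_x\otimes K_x.
\]
The $2$-particle part of the equation $u_{x+y}=u_xu_y$ is
\[
u^{(2)}_{x+y}=u_x^{(2)}+(V_x\otimes V_x)u_y^{(2)}+V_x\xi_y\wedge\xi_x.
\]
Combining this with Eq. \ref{cocycle}, we get
\begin{equation}\label{chen}
B_{x+y}=B_x+(V_x\otimes V_x)B_y+V_x\xi_y\otimes\xi_x.
\end{equation}
This has the form of Chen's identity for iterated integrals (\cite{Chen}).

We claim that for each $x\in P$ there is an isometry $J_x:L^2[0,\ell(x)]\to K_x$ with
\begin{equation}\label{characterisation}
J_x1=\xi_x,\qquad (J_x\otimes J_x)\chi_{\ell(x)}=B_x.
\end{equation}
For $s,t\in[0,1]$, Eq. \ref{cocycle} gives $\xi_{tx}=Q_{tx}^\perp\xi_x$ and $\ip{\xi_{sx}}{\xi_{tx}}=\min(s,t)\ell(x)$. So $J_x1_{[0,t\ell(x)]}:=\xi_{tx}$ defines an isometry. In the coordinates along $x$, Lemma \ref{theta} gives $B_x(s,t)=1_{\{s>t\}}\,\xi_x(s)\otimes\xi_x(t)$. Hence
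\[
B_x=\lim_{n\to\infty}\sum_{j=0}^{n-1}\big(\xi_{(j+1)x/n}-\xi_{jx/n}\big)\otimes\xi_{jx/n}.
\]
The $n$-th sum is the image under $J_x\otimes J_x$ of the indicator function of a staircase, and these indicator functions converge to $\chi_{\ell(x)}$. This proves the claim. By Lemma \ref{volterra}, Eq. \ref{characterisation} determines $J_x$ uniquely.

Let $x,y\in P$. Cut the interval $[0,\ell(x+y)]$ at $\ell(x)$ to write
\[
L^2[0,\ell(x+y)]=L^2[0,\ell(x)]\oplus L^2[0,\ell(y)].
\]
As $K_x\perp V_xK_y$, the map $J:=J_x\oplus V_xJ_y$ is an isometry of this space into $K_{x+y}$, and $J1=\xi_{x+y}$. The cut divides the triangle into two smaller triangles and the rectangle $\{s>\ell(x)>t\}$. The images of their indicator functions under $J\otimes J$ are the three terms on the right side of Eq. \ref{chen}. By uniqueness,
\begin{equation}\label{glue}
J_{x+y}=J_x\oplus V_xJ_y.
\end{equation}
In particular, $\xi_x=J_{x+y}1_{[0,\ell(x)]}$. Exchanging $x$ and $y$, we also have $\xi_y=J_{x+y}1_{[0,\ell(y)]}$. Therefore,
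\begin{equation}\label{min}
\ip{\xi_x}{\xi_y}=\min(\ell(x),\ell(y))\qquad(x,y\in P).
\end{equation}

By Eq. \ref{min}, there is an isometry $T:L^2[0,\infty)\to\clh$ with $T1_{[0,\lambda(x)]}=\rho^{-1}\xi_x$ for all $x\in P$. Since $V_x\xi_y=\xi_{x+y}-\xi_x$, we have $V_xT=TS^\lambda_x$. Moreover, $T$ maps $L^2[0,\lambda(x)]=\Ker(S_x^{\lambda*})$ onto the range of $J_x$, which lies in $K_x$. It follows that $V_x^*T=TS_x^{\lambda*}$. Thus $T$ embeds $S^\lambda$ as a direct summand of $V$. In the decomposition (\ref{decomposition}), every such embedding has the form $Tf=f\otimes m_0$ with $m_0\in\clm_\lambda$. Take $m=\rho m_0$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{main}]
By Prop. \ref{key}, every unit has the form stated in (1). Conversely, given $\lambda$ and $m\neq0$, restrict $V$ to $L^2[0,\infty)\otimes m$. For this restriction, the fibres, the products and the maps $\Theta_x$ depend on $x$ only through $\lambda(x)$. So the unit equation reduces to Eq. \ref{expfactor} along an interior ray. The section is continuous in $x$, and (1) follows.

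By (1), the subsystem $E^{V^{\mathrm I}}$ contains every unit. Let $G$ be any subsystem containing every unit. Then $\Omega_x\in G(x)$. Differentiating $z\mapsto\Exp_x(z1_{[0,\lambda(x)]}\otimes m)$ at $0$, we see that $1_{[0,\lambda(x)]}\otimes m\in G(x)$. Multiplying by vacuum vectors on both sides, we get
\[
1_{[s\lambda(c),t\lambda(c)]}\otimes m\in G(c)\qquad(c\in P,\ 0\leq s<t\leq1).
\]
As $\lambda$, $m$, $s$ and $t$ vary, these vectors are total in $\Ker(V_c^{\mathrm I*})$. So $G$ contains all $1$-particle vectors of $E^{V^{\mathrm I}}$, and hence all its ordered wedges. Now (2) follows from Lemma \ref{theta}.

Finally, $E^{V^{\mathrm I}}=E^V$ if and only if $\Ker(V_x^{\mathrm{II}*})=\{0\}$ for all $x$. By purity, this happens if and only if $V^{\mathrm{II}}$ acts on the zero space. This proves (3).
\end{proof}

\begin{remark}\label{monoids}
Let $\Sigma$ be a topological monoid such that $x\Sigma\cap y\Sigma\neq\emptyset$ for all $x,y$. Suppose that every element of $\Sigma$ is a finite product of elements lying on continuous one parameter subsemigroups. An example is the monoid of affine maps $t\mapsto at+b$ with $a\geq1$ and $b\geq0$. For a pure isometric representation $V$ of $\Sigma$, define $E^V$ by Eq. \ref{product}. Then $E^V$ is type I if and only if $V$ is a direct sum of representations $x\mapsto S_{\ell(x)}$, with $\ell:\Sigma\to[0,\infty)$ a non-zero continuous homomorphism.

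Only the following changes in the proof are needed. The isometry $J_x$ exists as above when $x$ lies on a one parameter subsemigroup. Concatenation and Eq. \ref{chen} then produce it for all $x$, and Eq. \ref{glue} holds by uniqueness. Choosing $x',y'$ with $xx'=yy'$ gives Eq. \ref{min}. The isometry defined by $T1_{[0,\ell(x)]}=\xi_x$ restricts to $J_x$ on $L^2[0,\ell(x)]$, so it intertwines as before. The map $\ell$ is continuous because $S_{\ell(x)}=T^*V_xT$. The subsystem generated by the units is identified as above on each one parameter subsemigroup, and the identification passes to products.
\end{remark}

\section{CAR flows that are CCR flows}

We state the following lemma for two representations, as it will be needed in that form in Section 6.

\begin{lemma}\label{order}
Let $V^{(1)}$ and $V^{(2)}$ be non-zero pure isometric representations, and put $K^i_x:=\Ker(V_x^{(i)*})$. Suppose that for all $x,y\in P$, either $K^1_x\subset K^1_y$ or $K^2_y\subset K^2_x$. Then there exists $\lambda\in S(P^*)$ such that $K^i_x\subset K^i_y$ for $i=1,2$ whenever $\lambda(x)\leq\lambda(y)$. In particular, $V^{(1)}\oplus V^{(2)}$ is nested.
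\end{lemma}
\begin{proof}
The relation $K^i_x\subset K^i_y$ says that the range of $V^{(i)}_y$ lies in that of $V^{(i)}_x$. It is unaffected by adding the same element of $P$ to $x$ and $y$. So it has the form $y-x\in C_i$, where $C_i\subset\bbr^d$ is a semigroup containing $P$. The hypothesis says that for every $z\in\bbr^d$, either $z\in C_1$ or $-z\in C_2$.

Fix an interior point $x_0$ of $P$. The semigroup $\{V^{(i)}_{tx_0}\}_{t\geq0}$ is pure, so $-tx_0\notin C_i$ for $t>0$. Define
\[
\phi_i(z):=\inf\{t\in\bbr:z+tx_0\in C_i\}.
\]
Choose $s$ with $sx_0\pm z\in P$. Then $\phi_i(z)\leq s$. Also, $z+tx_0\in C_i$ implies $(s+t)x_0\in C_i$, so $\phi_i(z)\geq-s$. Thus $\phi_i$ is real valued. It is subadditive and non-positive on $P$, with $\phi_i(0)=0$ and $\phi_i(x_0)=-1$.

If $t<\phi_1(z)$, then $-z-tx_0\in C_2$, and so $\phi_2(-z)\leq-t$. Hence
\[
\phi_1(z)+\phi_2(-z)\leq0,\qquad \phi_1(-z)+\phi_2(z)\leq0.
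\]
On the other hand, $\phi_i(z)+\phi_i(-z)\geq0$ for $i=1,2$. Adding up, we see that all four inequalities are equalities. So $\phi_1=\phi_2$, and this function is odd and subadditive, hence additive. It is bounded above on $P$, hence linear. Thus it is a negative multiple of some $\lambda\in S(P^*)$.

If $\lambda(x)\leq\lambda(y)$, then $\phi_i(y-x)\leq0$, and so $K^i_x\subset K^i_{y+tx_0}$ for all $t>0$. Finally, $\bigcap_{t>0}K^i_{y+tx_0}=K^i_y$ by the weak continuity of $V^{(i)*}$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{nested}]
$(1)\Rightarrow(2)$. Apply Lemma \ref{order} with $V^{(1)}=V^{(2)}=V$, and choose an interior point $x_0$ with $\lambda(x_0)=1$. By Cooper's theorem, we may assume that $V_{tx_0}=S_t\otimes1$ on $L^2[0,\infty)\otimes\clk$. The isometries $V_x$ and $V_{\lambda(x)x_0}$ have the same range. So $V_x=V_{\lambda(x)x_0}R_x$, where $R_x:=V_{\lambda(x)x_0}^*V_x$ is unitary. Cancelling $V_{\lambda(x)x_0}$ from the equation $V_xV_y=V_yV_x$, we see that $R_x$ commutes with every $V_y$. Being unitary, it also commutes with every $V_y^*$. As the shift semigroup is irreducible, $R_x=1\otimes\pi_x$. The map $\pi$ is multiplicative and weakly continuous on $P$, so it extends to a strongly continuous unitary representation of $\bbr^d$.

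$(2)\Rightarrow(3)$. Here $K_x=L^2([0,\lambda(x)],\clk)$. Restriction to simplices identifies $\Gamma_s(\clh)$ with $\Gamma_a(\clh)$, and $F^V(x)$ with $E^V(x)$. Both products are then given by (\ref{concatenation}), with $s=\lambda(x)$ and with $w$ replaced by $\pi_x^{\otimes n}w$. Note that this isomorphism preserves the vacuum.

$(3)\Rightarrow(4)$ is trivial. $(4)\Rightarrow(5)$ holds because exponential vectors are decomposable and total.

$(5)\Rightarrow(1)$. Let $x\leq c$, $f\in K_x$ and $g\in K_c\ominus K_x$. Let $w\in E^V(c)$ be decomposable. By Lemma \ref{decomposable}, we may scale $w$ so that $w=\Exp_c(\eta)$. Write $w=w'w''$ at $x$, with both vacuum coefficients equal to $1$. The $1$-particle vectors of $w'$ and $w''$ are $Q_x^\perp\eta$ and $V_x^*\eta$. Therefore,
\[
\ip{w}{g\wedge f}=\ip{w'}{f}\ip{w''}{V_x^*g}=\ip{\eta}{f}\ip{\eta}{g}=\ip{e(\eta)}{g\vee f}=\ip{w}{\Theta_c(g\vee f)}.
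\]
By (5), $\Theta_c(g\vee f)=g\wedge f$.

Now let $x,y\in P$ and $c=x+y$. Take $f,g$ as above, $f'\in K_y$ and $g'\in K_c\ominus K_y$. As $\Theta_c$ is unitary, $\ip{g\vee f}{g'\vee f'}=\ip{g\wedge f}{g'\wedge f'}$, that is,
\[
\ip{g}{f'}\ip{f}{g'}=0.
\]
So either the first factor vanishes for all $g,f'$ or the second vanishes for all $f,g'$. In other words, $K_y\subset K_x$ or $K_x\subset K_y$.
\end{proof}

\section{The index and the gauge group}

We recall the index from \cite{SS1}. Fix an interior point $c$ of $P$. For units $u,v$, define $\gamma(u,v)$ by $\ip{u_{tc}}{v_{tc}}=e^{t\gamma(u,v)}$, $t\geq0$. Consider the finitely supported functions $\alpha$ on the set of units with $\sum_u\alpha(u)=0$, and give them the semi-norm $\|\alpha\|^2:=\sum_{u,v}\gamma(u,v)\alpha(u)\overline{\alpha(v)}$. The \emph{index} is the dimension of the resulting Hilbert space.

\begin{remark}\label{weyl}
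If $u_x=e(\xi_x)$ is an exponential unit of $F^V$, then by Eq. \ref{cocycle} the Weyl operators $W(-\xi_x)$ form an automorphism of $F^V$. It carries $u$ to a multiple of $\Omega$. Multiplication by a unitary character of $\bbr^d$ is also an automorphism. So the gauge group of $F^V$ is transitive on normalised units. This is well known, and the full group is described in \cite{ASS}.
\end{remark}

The next proposition shows that, unless $V$ is nested, the vacuum of $E^V$ can be recognised intrinsically.

\begin{prop}\label{regular}
If $V$ is not nested, then $\Omega$ is the only regular exponential unit of $E^V$.
\end{prop}
\begin{proof}
Let $u_x=\Exp_x(\xi_x)$ be regular, where $\xi_x=1_{[0,\lambda(x)]}\otimes m$ and $m\neq0$. We show that $V$ is nested. Let $c$ be an interior point of $P$, let $0\leq x\leq c$, and put $\tau:=\lambda(x)/\lambda(c)\in[0,1]$. Any two points of $P$ lie below a common interior point, so it suffices to prove that $K_x=K_{\tau c}$.

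Put $\clh_1:=L^2[0,\infty)\otimes m$ and $\clh_2:=\clh_1^\perp$. These subspaces reduce $V$, and clearly $K_x\cap\clh_1=K_{\tau c}\cap\clh_1$. Choose the coordinates along $c$ so that $\clh_1$ consists of the functions with values in a line $\bbc\kappa$ and $\xi_{tc}=1_{[0,t]}\kappa$. Then $\xi_x=1_{[0,\tau]}\kappa$. For $\eta\in K_c\cap\clh_2$, let
\[
b:=\frac{d}{dz}\Big|_{z=0}\Exp_c(\xi_c+z\eta).
\]
By Eq. \ref{expfactor} and the product rule, $b$ splits along the segment relative to $u$. By regularity, $b$ splits at $x$. Consequently,
\begin{equation}\label{orthogonal}
\ip{b}{g\wedge f}=0\quad\text{if }f\in K_x,\ g\in K_c\ominus K_x,\ f\perp\xi_c\text{ and }g\perp\xi_c.
\end{equation}
Indeed, $g\wedge f=f\cdot V_x^*g$, where $f\perp u_x$ and $V_x^*g\perp u_{c-x}$.

The $2$-particle vector of $b$ is $\Theta_c(\eta\vee\xi_c)$, and $\eta(s)\perp\kappa$ for almost every $s$. So Lemma \ref{theta} gives, for real valued $\varphi\in L^2[0,1]$,
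\[
\ip{b}{\eta\wedge\varphi\kappa}=\|\kappa\|^2\int_0^1h(t)\varphi(t)\,dt,\qquad h(t):=\int_0^1\sgn(s-t)\|\eta(s)\|^2\,ds.
\]
Note that $h$ is absolutely continuous, with $h'(t)=-2\|\eta(t)\|^2$ almost everywhere.

Suppose $\eta\perp K_x$. Apply Eq. \ref{orthogonal} with $g=\eta$ and $f=\varphi\kappa$, where $\varphi$ is any function of mean zero supported in $[0,\tau]$. It follows that $h$ is constant on $[0,\tau]$. So $\eta$ vanishes there, that is, $\eta\perp K_{\tau c}$.

Suppose instead that $\eta\in K_x$. Apply Eq. \ref{orthogonal} with $f=\eta$ and $g=\varphi\kappa$, where $\varphi$ is any function of mean zero supported in $[\tau,1]$. Now $h$ is constant on $[\tau,1]$, and so $\eta\in K_{\tau c}$.

The two cases together give $K_x\cap\clh_2=K_{\tau c}\cap\clh_2$. Hence $K_x=K_{\tau c}$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{gauge}]
Write each unit as $u_x=e^{\mu_u(x)}\Exp_x(\xi^u_x)$. Then
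\[
\gamma(u,v)=\mu_u(c)+\overline{\mu_v(c)}+\ip{\xi^u_c}{\xi^v_c},
\]
and so $\|\alpha\|=\|\sum_u\alpha(u)\xi_c^u\|$. Since $\xi^\Omega=0$, the index is the dimension of the closed span of the vectors $\xi_c^u$. By Thm. \ref{main}, this span is $\bigoplus_\lambda1_{[0,\lambda(c)]}\otimes\clm_\lambda$. As $\lambda(c)>0$ for every $\lambda\in S(P^*)$, the index formula follows.

Part (1) follows from Thm. \ref{nested} and Remark \ref{weyl}. For (2), let $\Psi$ be an automorphism of $E^V$. By Lemma \ref{splitting}, $\Psi\Omega$ is a regular normalised unit. By Prop. \ref{regular}, $\Psi_x\Omega_x=e^{i\ip{\mu}{x}}\Omega_x$ for some $\mu\in\bbr^d$. By Lemma \ref{morphism}, $\Psi_x=e^{i\ip{\mu}{x}}\Gamma(U)$ for some $U\in\mathcal U(M)$. Conversely, distinct pairs $(\mu,U)$ define distinct automorphisms. The orbit of $\Omega$ consists of its normalised multiples. By Thm. \ref{main}, these are all the normalised units exactly when every $\clm_\lambda$ is zero.
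\end{proof}

\section{Tensor products of CCR and CAR flows}

Call the Fock system (\ref{fock}) \emph{reduced} if none of $V^{(1)},\dots,V^{(n)}$ is nested. By Thm. \ref{nested} and the relation $F^V\otimes F^W\cong F^{V\oplus W}$, every finite tensor product of CCR and CAR systems is isomorphic to a reduced Fock system, by an isomorphism that preserves the vacuum.

The first lemma is due to Arveson (\cite{Arveson_addition}). We include a short proof.

\begin{lemma}\label{elementary}
If $u$ is a unit of $G_1\otimes G_2$, then every $u_c$ is an elementary tensor.
\end{lemma}
\begin{proof}
Normalise $u$, and let $\rho_t$ be the reduced density operator of $u_{tc}$ on $G_1(tc)$. Then $\rho_1\cong\rho_{1/n}^{\otimes n}$. Suppose that the second largest eigenvalue $\nu$ of $\rho_1$, counted with multiplicity, is positive. If $\nu_1\geq\nu_2$ are the two largest eigenvalues of $\rho_{1/n}$, then $\nu=\nu_1^{n-1}\nu_2$, and this eigenvalue of $\rho_1$ occurs at least $n$ times. So $n\nu\leq1$ for all $n$, which is absurd. Hence $\rho_1$ has rank one.
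\end{proof}

\begin{lemma}\label{reduction}
Every regular normalised unit of a reduced Fock system is carried to $\Omega$ by an automorphism.
\end{lemma}
\begin{proof}
Let $u$ be such a unit. By Lemma \ref{elementary}, $u_x=u_x^0\otimes\dots\otimes u_x^n$, and then $u^i_xu^i_y$ is a multiple of $u^i_{x+y}$. So each $u^i_x$ is decomposable, and by Lemma \ref{decomposable} its vacuum coefficient is non-zero. After rescaling, $u_x=e^{\mu(x)}\bigotimes_iu^i_x$, where the $u^i$ are exponential units.

Suppose that a vector $b$ of the $i$-th factor splits along the segment $[0,1]c$ relative to $u^i$. Then $b\otimes\bigotimes_{j\neq i}u^j_c$ does so relative to $u$, and hence splits at every $x\leq c$. Taking the partial inner product with $\bigotimes_{j\neq i}u^j_c$, we see that $b$ splits at every $x\leq c$. Thus $u^i$ is regular. By Prop. \ref{regular}, $u^i=\Omega$ for $i\geq1$. Remark \ref{weyl} takes care of $u^0$ and the scalar.
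\end{proof}

Let $G$ be as in (\ref{fock}), with one particle representation $V$. Let $p_i\in M$ be the projection onto the space of $V^{(i)}$, and put $R:=\sum_{i\geq1}p_i\otimes p_i$. For $x,y\leq c$, $f\in K_x$, $g\in K_c\ominus K_x$, $f'\in K_y$ and $g'\in K_c\ominus K_y$, we have
\begin{equation}\label{gram}
\ip{[f,g]_x}{[f',g']_y}=\ip{f}{f'}\ip{g}{g'}+\ip{(1-2R)(f\otimes g)}{g'\otimes f'}.
\end{equation}
To check this, take each of the four vectors in a single summand. Then $[f,g]_x$ is $g\wedge f$ if $f$ and $g$ belong to the same CAR factor, and $g\vee f$ if both belong to the CCR factor. Otherwise it is the tensor product of $f$ and $g$, placed in their respective factors. Eq. \ref{gram} is immediate in each case.

\begin{prop}\label{matching}
Let $G$ and $G'$ be reduced Fock systems, and let $\Psi:G\to G'$ be a multiplicative family of unitaries preserving the vacuum. Then the unitary $T$ of Lemma \ref{morphism} matches the one particle spaces of the two CCR factors, and matches those of the CAR factors bijectively.
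\end{prop}
\begin{proof}
Use $T$ to identify the two one particle representations. We get two families of projections $\{p_i\}$ and $\{p_j'\}$ in $M$, with corresponding operators $R$ and $R'$. Put $D:=R-R'$. Since $\Psi$ carries $[f,g]_x$ in $G$ to $[f,g]_x$ in $G'$, Eq. \ref{gram} gives $\ip{D(f\otimes g)}{g'\otimes f'}=0$. The point $c\geq x,y$ is arbitrary, and $D$ commutes with $M'\otimes M'$. Therefore,
\[
D\,(Q_yQ_x^\perp\otimes Q_y^\perp Q_x)=0\qquad(x,y\in P).
\]
Let $z_{xy}$ be the central support of $Q_yQ_x^\perp$ in $M'$. The central support of $Q_y^\perp Q_x=(Q_xQ_y^\perp)^*$ is then $z_{yx}$. Again because $D$ commutes with $M'\otimes M'$, we get $D(z_{xy}\otimes z_{yx})=0$, that is,
\[
\sum_{i\geq1}p_iz_{xy}\otimes p_iz_{yx}=\sum_{j\geq1}p'_jz_{xy}\otimes p'_jz_{yx}.
\]
Discard the zero terms. On each side, the remaining first legs are the minimal projections of the algebra spanned by the slices of the sum. So the two sides have the same first legs and, by linear independence, the same terms. We have proved the following.
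\begin{itemize}
\item[$(*)$] If $i\geq1$ and both $p_iz_{xy}$ and $p_iz_{yx}$ are non-zero, then there is $j\geq1$ with $p_iz_{xy}=p'_jz_{xy}$ and $p_iz_{yx}=p_j'z_{yx}$.
\end{itemize}
Note also that, for a projection $p\in M$, we have $pz_{xy}=0$ if and only if $pK_x\subset pK_y$.

Fix $i\geq1$. As $V^{(i)}$ is not nested, $(*)$ applies to some pair $x,y$ and yields an index $j$. Let $z$ be the largest central projection with $p_iz=p_j'z$. Then $p_iz\neq0$.

Suppose that $p_i(1-z)\neq0$. The restrictions of $V$ to the ranges of $p_iz$ and $p_i(1-z)$ have direct sum $V^{(i)}$, which is not nested. So, by Lemma \ref{order}, there is a new pair $x,y$ with
\[
p_izz_{xy}\neq0,\qquad p_i(1-z)z_{yx}\neq0.
\]
Let $j'$ be the index that $(*)$ gives for this pair. The non-zero projection $p_izz_{xy}$ lies under both $p_j'$ and $p_{j'}'$, so $j'=j$. But then $p_iz_{yx}=p'_jz_{yx}$. This means that $z_{yx}\leq z$, which is a contradiction.

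Hence $p_i=p_iz\leq p_j'$. By symmetry, $p_j'\leq p_{i'}$ for some $i'\geq1$, which forces $i'=i$ and $p_i=p_j'$. Thus $\{p_i:i\geq1\}=\{p_j':j\geq1\}$, and consequently $p_0=p_0'$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{factorisation}]
We begin with (2). The condition is clearly sufficient. Conversely, an isomorphism carries $\Omega$ to a regular normalised unit. By Lemma \ref{reduction}, we may assume that it preserves the vacuum. Now apply Prop. \ref{matching}.

For (1), suppose first that $V=V^{(1)}\oplus V^{(2)}$ is nested and that both summands are non-zero. Then $E^V\cong F^{V^{(1)}}\otimes F^{V^{(2)}}$ is not prime.

Conversely, let $E^V=G_1\otimes G_2$, where each factor has a fibre of dimension greater than one. By Lemma \ref{elementary}, $\Omega_x=\omega^1_x\otimes\omega_x^2$ for unit vectors $\omega^i_x$. Then $\omega_x^i\omega_y^i=\sigma_i(x,y)\omega^i_{x+y}$ for scalars with $\sigma_1\sigma_2=1$. The projections onto $G_1(x)\otimes\omega^2_x$ form a multiplicative family that fixes the vacuum, and so do the projections onto $\omega_x^1\otimes G_2(x)$. By Lemma \ref{morphism}, both families are second quantisations of projections in $M$. So there are non-zero direct summands $V^{(1)}$ and $V^{(2)}$ of $V$ with
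\[
E^{V^{(1)}}(x)=G_1(x)\otimes\omega_x^2,\qquad E^{V^{(2)}}(x)=\omega^1_x\otimes G_2(x).
\]
Define unitaries $\Phi_x:E^{V^{(1)}}(x)\otimes E^{V^{(2)}}(x)\to E^V(x)$ by
\[
\Phi_x\big((v\otimes\omega^2_x)\otimes(\omega^1_x\otimes w)\big):=v\otimes w.
\]
They preserve the vacuum, and they are multiplicative because $\sigma_1\sigma_2=1$. Pass to reduced forms on both sides and apply Prop. \ref{matching}. The reduced form of $E^V$ has just one non-trivial factor. That of $E^{V^{(1)}}\otimes E^{V^{(2)}}$ has two, unless both $V^{(i)}$ are nested, in which case it is $F^{V^{(1)}\oplus V^{(2)}}$. It follows that $V$ is nested and $V\cong V^{(1)}\oplus V^{(2)}$.
\end{proof}

We finish by showing that these systems do not exhaust type I. The example uses the familiar twist that defines anyonic Fock spaces (see \cite{LM}). Let $d\geq2$, let $\lambda_1\neq\lambda_2$ be in $S(P^*)$, and let $q\in\bbc$ have modulus one. Let $G_q$ have the same fibres as $F^{S^{\lambda_1}}\otimes F^{S^{\lambda_2}}$, with the product
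\[
(v_1\otimes v_2)(w_1\otimes w_2):=q^{N(v_2)N(w_1)}\,v_1w_1\otimes v_2w_2.
\]
Here the vectors are homogeneous and $N$ is the particle number. The product is associative because $(m,n)\mapsto q^{mn}$ is a bicharacter.

\begin{prop}\label{twisted}
The product system $G_q$ is type I. If $q\neq\pm1$, it is not isomorphic to any finite tensor product of CCR and CAR systems.
\end{prop}
\begin{proof}
For $z\in\bbc$, the sections $e(z1_{[0,\lambda_1(x)]})\otimes\Omega_x$ and $\Omega_x\otimes e(z1_{[0,\lambda_2(x)]})$ are units. As in the proof of Thm. \ref{main}, a subsystem containing them contains all $1$-particle vectors. Products of $1$-particle vectors along a ray, each taken from one of the two factors, differ from the untwisted products only by phases. Together with the vacuum, they are therefore total. So $G_q$ is type I.

Let $\Psi$ be an isomorphism of $G_q$ onto a reduced Fock system. Products with the vacuum are not twisted. Hence Lemma \ref{splitting} and the construction of $T$ in Lemma \ref{morphism} remain valid for $G_q$. By Lemma \ref{reduction}, we may assume that $\Psi$ preserves the vacuum.

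Write $\lambda_1-\lambda_2=x-y$ with $x,y\in P$, and put $c=x+y$. Then $\lambda_1(y)<\lambda_1(x)$ and $\lambda_2(x)<\lambda_2(y)$. Choose unit vectors $f\in L^2[\lambda_1(y),\lambda_1(x)]$ in the first summand and $g\in L^2[\lambda_2(x),\lambda_2(y)]$ in the second. In $G_q(c)$, we have $[f,g]_x=f\otimes g$ and $[g,f]_y=q\,f\otimes g$. Applying $\Psi$ and Eq. \ref{gram}, we get
\[
q=\ip{[Tg,Tf]_y}{[Tf,Tg]_x}=\ip{(1-2R)(Tg\otimes Tf)}{Tg\otimes Tf}.
\]
The right side is real, so $q=\pm1$.
\end{proof}

By Thms. \ref{main}, \ref{nested} and \ref{gauge}, a type I CAR flow of index one is cocycle conjugate to a CCR flow. We do not know whether this extends to all product systems.

\medskip
\noindent\textbf{Question:} Is every type I product system over $P$ of index one isomorphic to the product system of a CCR flow?

\end{document}
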